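\documentclass[envcountsame,fleqn]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\cP}{\ensuremath{\#\mathrm{P}}}
\newcommand{\cAC}{\ensuremath{\#\mathrm{AC}^0}}
\newcommand{\cFO}{\ensuremath{\#\mathrm{FO}}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\sens}{\mathrm{sens}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\pre}[1]{\langle #1\rangle}

\title{Descriptive Complexity of Counting:\\ The Complete Prefix Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
Durand, Haak, Kontinen and Vollmer classified, by quantifier alternation, the functions that count assignments to the free function variables of a first-order formula, and they located \cAC{} among the resulting three classes. We carry out this classification for arbitrary quantifier prefixes. For classes closed under conjunction and compared over all vocabularies, a single rule, Skolemization by least witnesses, accounts for all inclusions. Every other inclusion fails for a $0/1$-valued function, even with arbitrary built-in relations. We also show that, already on strings, the only class of this hierarchy that contains \cAC{} is \cP{} and the only one contained in \cAC{} is $\#\Sigma_0$. In particular, \cAC{} lies in no finite level of the universal variable hierarchy, which answers a question of Durand et al. The prefix hierarchy inside \cAC{} is determined as well.
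\end{abstract}

\section{Introduction}

A first-order formula with free second-order variables defines a counting problem: given a finite structure, how many assignments to these variables satisfy the formula? Saluja, Subrahmanyam and Thakur \cite{SST} proved that with relation variables one obtains exactly the class \cP. Haak and Vollmer \cite{HV} showed that counting the Skolem functions of a sentence yields \cAC, the class of functions computed by uniform arithmetic circuits of polynomial size and bounded depth.

Durand, Haak, Kontinen and Vollmer \cite{DHKV} brought the two results into one framework by counting assignments to function variables. Their main theorem describes the alternation hierarchy of this framework:
\begin{equation}\label{eq-old}
\#\Sigma_0\subsetneq\cAC\subsetneq\#\Pi_1,\qquad
\#\Sigma_0\subsetneq\#\Sigma_1\subsetneq\#\Pi_1=\cFO=\cP,
\end{equation}
where \cAC{} and $\#\Sigma_1$ are incomparable. They also proved that the number of universal variables induces a strict hierarchy within $\#\Pi_1$. They asked whether \cAC{} lies in a finite level of it, and whether there is a logical hierarchy within \cAC{} that reflects circuit depth. Later work has treated approximability \cite{DHKV21}, deeper circuits \cite{DHV} and weighted logics \cite{AMR}. To our knowledge, it has not refined (\ref{eq-old}) to general prefixes.

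The purpose of this paper is to determine \emph{all} inclusions between prefix classes. For a set $Q$ of quantifier prefixes closed under deletion of letters, let $\#Q$ be the class defined by conjunctions of prenex formulae with prefixes in $Q$. For the corresponding decision problems only the number of universal quantifiers matters, since existential ones can be Skolemized. For counting, the Skolem function has to be unique. One can ask for the least witness, as in \cite{DHKV}, but then all smaller candidates must be refuted. Writing $\overline\beta$ for $\beta$ with $\exists$ and $\forall$ exchanged, this gives the rule
\begin{equation}\label{eq-rule}
\text{from}\quad\forall^a\beta\quad\text{and}\quad\forall^{a+1}\overline\beta\quad\text{infer}\quad\forall^a\exists\beta\qquad(a\ge0).
\end{equation}
Let $\cl(Q)$ be the closure of $Q$ under this rule. Our main result (Theorem~\ref{thm-main}) is that the rule is complete:
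\begin{equation}\label{eq-main}
\#Q_1\subseteq\#Q_2\quad\Longleftrightarrow\quad Q_1\subseteq\cl(Q_2).
\end{equation}
It follows that no two prefixes define the same class, and that their inclusion order is decidable in polynomial time. This order is not the subword order. For example, $\#\exists\forall\subsetneq\#\forall\exists\subsetneq\#\forall\forall$, while $\#\exists\exists$ is incomparable with the first two classes.

We then locate \cAC{} with respect to every prefix class (Theorem~\ref{thm-ac}):
\begin{equation}\label{eq-ac}
\cAC\subseteq\#Q\iff\forall^*\subseteq Q,\qquad\quad
\#Q\subseteq\cAC\iff Q=\{\varepsilon\}.
\end{equation}
This implies all separations in (\ref{eq-old}) and answers the first question above in the negative. For the second question, we show that the prefix classes obtained by counting Skolem functions are ordered exactly by the subword relation (Theorem~\ref{thm-sk}).

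In (\ref{eq-main}) and Theorem~\ref{thm-sk}, inclusion means inclusion over every vocabulary, and the separating function for a prefix $\pi$ uses one relation of arity $|\pi|$. On strings we prove (\ref{eq-ac}) in full, but (\ref{eq-main}) only for the fragments of $\Sigma_1$ and $\Pi_1$.

For first-order \emph{definability}, prefix hierarchies were studied by Keisler and Walkoe \cite{KW}, Gr\"adel and McColm \cite{GM} and Rosen \cite{Rosen}. The closest results we know are those of He \cite{He}, who proved strictness on ordered finite structures, and of Chen, Flum and Huang \cite{CFH}, who separated quantifier ranks in the presence of arithmetic. Our setting requires a lower bound that respects each single quantifier, tolerates arbitrary built-in functions, and applies to a disjoint union of exponentially many formulae.

Sect.~\ref{sect-prelim} fixes notation. In Sect.~\ref{sect-rule} we show that the rule is sound, and in Sect.~\ref{sect-main} that it is complete. Sect.~\ref{sect-sk} treats the hierarchy inside \cAC, and Sect.~\ref{sect-ac} compares \cAC{} with the prefix classes. Sect.~\ref{sect-concl} lists what remains open.

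The completeness proof draws on several known ideas. The hard functions are Sipser's \cite{Sipser}, and the random inputs are the reluctant inputs of Saks and Wigderson \cite{SW}. We descend through a circuit with an accepted and a rejected input, in the manner of Karchmer and Wigderson \cite{KaW}; see \cite{Korten} for recent top-down lower bounds. The descent is controlled by the low sensitivity of bounded-depth circuits \cite{Boppana,GSTW}, which we derive from Rossman's form of the switching lemma. These tools are combined in a dichotomy. If the unique satisfying assignment survives small changes of the input, then it cannot help to shorten the prefix. If it does not survive them, then the formula must be checking both premises of rule~(\ref{eq-rule}).

\section{Definitions and Preliminaries}\label{sect-prelim}

Structures have a universe $[n]=\{0,\dots,n-1\}$ with $n\ge2$. As in \cite{DHKV}, a vocabulary consists of relation and constant symbols and includes the built-in symbols $\le$, $\mathrm{BIT}$ and $\min$. \emph{Strings} are the structures with one further, unary, relation $S$.

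Let $\varphi$ be a first-order formula with free function variables. Free individual variables are treated as function variables of arity $0$. We write $\#\varphi(\calA)$ for the number of assignments to these variables that satisfy $\varphi$ in $\calA$. An inclusion between classes of such functions is meant to hold for every vocabulary, unless we say \emph{on strings}.

A \emph{prefix} is a word over $\{\exists,\forall\}$, and $\varepsilon$ is the empty word. We write $\pi\sqsubseteq\rho$, and call $\pi$ a \emph{subword} of $\rho$, if $\pi$ arises from $\rho$ by deleting letters. A \emph{prefix class} is a nonempty set of prefixes closed under subwords. This closure costs nothing, since vacuous quantifiers can always be added. A single prefix also stands for the class of its subwords.

\begin{definition}
Let $Q$ be a prefix class. A \emph{$Q$-formula} is a finite conjunction of prenex formulae with prefixes in $Q$. The class $\#Q$ consists of the functions $\#\varphi$ for $Q$-formulae $\varphi$. The set $\cl(Q)$ is the least superset of $Q$ closed under rule~(\ref{eq-rule}).
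\end{definition}

The fragments $\Sigma_k$, $\Pi_k$ and $\forall^k$ are closed under conjunction. Hence $\#\varepsilon=\#\Sigma_0$, $\#\exists^*=\#\Sigma_1$ and $\#\forall^*=\#\Pi_1$, and $\#\forall^k$ is the $k$th level of the variable hierarchy of \cite{DHKV}.

\begin{definition}
The class $\#\pi^{\Sk}$ consists of the functions that count the tuples of Skolem functions of a fixed prenex sentence with prefix $\pi$. Each Skolem function takes as arguments all universal variables quantified before its variable.
\end{definition}

By \cite{HV,DHKV}, the union of the classes $\#\pi^{\Sk}$ is FO-uniform \cAC, and we identify the two. From (\ref{eq-old}) we use only $\#\Sigma_0\subseteq\cAC\subseteq\#\Pi_1=\cFO=\cP$.

Next we define the circuits that correspond to $Q$-formulae. In every family of circuits below, the depth is bounded independently of $n$ and the size is bounded by a polynomial in $n$. We call such circuits \emph{small}.

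\begin{definition}
A \emph{$Q$-circuit} is an ordered tree of $\wedge$- and $\vee$-gates whose leaves are literals or constants. Each gate is either a \emph{connective}, of fan-in $2$, or a \emph{quantifier gate}, of fan-in $n$. Quantifier gates of type $\wedge$ and $\vee$ are called $\forall$-gates and $\exists$-gates. On every path from the root to a leaf, the quantifier gates must spell a word of $Q$.
\end{definition}

Substituting constants for variables preserves $Q$-circuits. By De Morgan's laws, the negation of a $Q$-circuit is a $\overline Q$-circuit, where $\overline Q=\{\overline\gamma\mid\gamma\in Q\}$.

Let $\varphi$ be a $Q$-formula whose only input symbol is a relation $R$. Fix $n$ and an assignment $w$ to the free variables. Once the bound variables have values, every term has a value that does not depend on $R$. So expanding the quantifiers turns $\varphi$ into a $Q$-circuit $G^w$ in the Boolean variables $R(\bar a)$, and
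\begin{equation}\label{eq-sum}
\#\varphi([n],R)=\sum_w G^w(R).
\end{equation}

Finally, we need one result on random restrictions. The restriction $\mathcal R_\theta$ leaves each variable free with probability $\theta$ and otherwise gives it a uniformly random value, independently for all variables. Let $\mathrm{DT}$ denote decision tree depth. The following is due to Rossman \cite{Rossman}, building on H\aa stad \cite{Hastad}. It also follows from the theorem of Harsha, Molli and Shankar \cite{HMS} on formulae.

\begin{theorem}\label{thm-crit}
Let $f$ be computed by a circuit of depth at most $d$ and size at most $n^c$. There is $\lambda=(\log n)^{O(1)}$, depending only on $c$, $d$ and $n$, such that for all $\theta\in[0,1]$ and $i\in\mathbb N$,
\[\Pr[\mathrm{DT}(f|_{\mathcal R_\theta})\ge i]\le(\theta\lambda)^i.\]
\end{theorem}

\section{Connecting Prefixes by Least Witnesses}\label{sect-rule}

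We begin with the inclusions. They come from keeping track of the quantifiers in the proof of $\cFO=\#\Pi_1$ in \cite{DHKV}.

\begin{lemma}\label{lem-sound}
If $Q_1\subseteq\cl(Q)$, then $\#Q_1\subseteq\#Q$.
\end{lemma}

\begin{proof}
Say that $\varphi'$, which may have additional function variables, \emph{simulates} $\varphi$ if $\varphi'$ implies $\varphi$ and every assignment satisfying $\varphi$ has exactly one extension satisfying $\varphi'$. In this case $\#\varphi=\#\varphi'$. Simulation is transitive. It is also compatible with conjunction, provided that different conjuncts use different new variables. So it suffices to simulate each prenex formula with prefix in $\cl(Q)$ by a $Q$-formula.

We use induction on the derivation of the prefix. For prefixes in $Q$ there is nothing to do. Consider $\forall\bar x\,\exists y\,\chi(\bar x,y)$, where $|\bar x|=a$ and $\chi$ has prefix $\beta$. With a new function variable $g$, it is simulated by
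\[\forall\bar x\,\chi(\bar x,g(\bar x))\ \wedge\ \forall\bar x\,\forall y\,\bigl(y<g(\bar x)\to\neg\chi(\bar x,y)\bigr).\]
The two conjuncts have prenex forms with prefixes $\forall^a\beta$ and $\forall^{a+1}\overline\beta$, and the induction hypothesis applies to them.\qed
\end{proof}

We will also need the rule for whole blocks of quantifiers.

\begin{lemma}\label{lem-block}
\begin{enumerate}
\item If $\forall\pi\in\cl(Q)$, then $\pi\in\cl(Q)$.
\item If $\forall^a\beta\in\cl(Q)$ and $\forall^{a+m}\overline\beta\in\cl(Q)$, then $\forall^a\exists^m\beta\in\cl(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows by induction on the derivation. The set $Q$ is closed under subwords, and an instance of (\ref{eq-rule}) with $a\ge1$ remains an instance when the first letter of all three words is deleted.

For the second claim we show $\forall^a\exists^j\beta\in\cl(Q)$ for $j=0,\dots,m$. The step from $j$ to $j+1$ needs the premise $\forall^{a+j+1}\overline\beta$, which the first claim supplies.\qed
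\end{proof}

\section{The Prefix Hierarchy in \cFO}\label{sect-main}

In this section we prove that there are no further inclusions. For a nonempty prefix $\pi=\pi_1\cdots\pi_m$ we will use the sentence
\[\Phi_\pi=\pi_1x_1\cdots\pi_mx_m\,R(x_1,\dots,x_m).\]
It has no free variables, so $\#\Phi_\pi$ is its characteristic function.

Throughout, $n$ ranges over an infinite set of integers, which we may replace by an infinite subset. A probability is \emph{negligible} if it is $O(n^{-\epsilon})$ for some $\epsilon>0$, and \emph{noticeable} if it is at least $n^{-o(1)}$. A probability that is not negligible is noticeable on a suitable infinite subset.

We first describe the inputs. A \emph{profile} is a tuple $b=(b_0,\dots,b_r)$ of integers with $r\ge0$, $b_0\ge0$ and $b_1,\dots,b_r\ge1$. Every prefix is of the form
\[\pre b=\forall^{b_0}\exists^{b_1}\forall^{b_2}\cdots\]
for a unique profile. A \emph{$b$-forest} has $N=\Theta(n^{b_0})$ roots, which form level $1$. For $1\le k\le r$, each node on level $k$ has $n^{b_k}$ children. The nodes on level $r+1$ are leaves, and we regard them as Boolean variables.

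A \emph{pointer assignment} $p$ selects a child $p(v)$ of every inner node $v$. Given labels from $\{0,1\}$ for the roots, it determines labels for all nodes:
\[\text{a child $c$ of $v$ has label $0$}\iff\text{$v$ has label $1$ and $p(v)=c$.}\]
Thus the label of an inner node is the NAND of the labels of its children. The pointer of a node with label $0$ has no effect. Let $x(p)$ be the labelling of the leaves when all roots have label $1$. Let $x(p,t)$ be the labelling of the leaves when the root $t$ has label $0$ and all other roots have label $1$.

In probabilities, $p$ and $t$ are uniform and independent. We write $p^v$ for the result of choosing the pointer at $v$ afresh.

\begin{definition}
A function $W$ of the pointer assignment is \emph{stable} if, for each $k\in\{1,\dots,r\}$ and a uniformly random node $v$ on level $k$, the probability $\Pr[W(p)\ne W(p^v)]$ is negligible.

A \emph{$Q$-test for $b$} consists, for infinitely many $n$, of a $b$-forest and a map $p\mapsto G_p$ to small $Q$-circuits over its leaves, such that
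\[G_p(x(p))=1\text{ for all }p\qquad\text{and}\qquad\Pr[G_p(x(p,t))=0]\text{ is noticeable.}\]
The test is \emph{stable} if the map $p\mapsto G_p$ is stable. It is \emph{unambiguous} if no input is accepted by two different circuits $G_p\ne G_{p'}$.
\end{definition}

\begin{lemma}\label{lem-start}
Let $\pi=\pre b$ be nonempty. If $\#\Phi_\pi\in\#Q$, then there is an unambiguous $Q$-test for $b$. If $\Phi_\pi$ is computed by small $Q$-circuits, then there is a stable $Q$-test for $b$.
\end{lemma}

\begin{proof}
Let the nodes on level $k$ be the assignments to the first $b_0+\dots+b_{k-1}$ variables of $\Phi_\pi$, the children of a node being its extensions. This is a $b$-forest. Identify the leaf $\bar a$ with $R(\bar a)$ if $r$ is even, and with $\neg R(\bar a)$ if $r$ is odd. By induction from the leaves, the label of a node on an odd level is the truth value of the remaining subformula, and on an even level it is the negation of that value. Hence $\Phi_\pi$ is true at $x(p)$ and false at $x(p,t)$.

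Suppose that $\#\Phi_\pi=\#\varphi$ for a $Q$-formula $\varphi$. By (\ref{eq-sum}), no two of the circuits $G^w$ accept the same input, exactly one accepts $x(p)$, and none accepts $x(p,t)$. Let $G_p$ be the one that accepts $x(p)$. For the second claim, let $G_p$ be the circuit for $\Phi_\pi$, which does not depend on $p$.\qed
\end{proof}

The next two lemmas show that a stable function stays stable when we add a little information computed by a small circuit. The circuit may depend on the value of the function, and there may be exponentially many such values. For $z\in\{0,1\}^N$, let $z^t$ be $z$ with bit $t$ flipped.

\begin{lemma}\label{lem-sens}
Let $W$ be any function on $\{0,1\}^N$. For each value $w$ of $W$, let $C_w$ be a small circuit with $N$ inputs and $K=n^{O(1)}$ outputs. Then, for uniform $z$ and $t$,
\[\Pr[C_{W(z)}(z)\ne C_{W(z)}(z^t)]\le(\log n)^{O(1)}\Bigl(\frac{K+1}N+\Pr[W(z)\ne W(z^t)]\Bigr).\]
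\end{lemma}

\begin{proof}
Put $U(z)=(W(z),C_{W(z)}(z))$. For a value $u=(w,y)$ of $U$, let $f_u$ be the Boolean function that tests whether $C_w$ outputs $y$. It has a small circuit. Let $\sens(f,z)$ be the number of $t$ with $f(z)\ne f(z^t)$. The left-hand side of the claim equals $\E[\sens(f_{U(z)},z)]/N$.

Take $\lambda\ge1$ from Theorem~\ref{thm-crit}, valid for all $f_u$, and let $\theta=1/(4\lambda)$. Let $J$ contain each coordinate independently with probability $\theta$. Fixing the coordinates outside $J$ according to $z$ is the restriction $\mathcal R_\theta$. Let $Y$ be the number of $t\in J$ with $f_u(z)\ne f_u(z^t)$. A decision tree for the restricted function must query all these coordinates on the path of $z$. Therefore $\E[2^Y]\le\sum_{i\ge0}2^i4^{-i}=2$. For fixed $z$, the mean of $Y$ is $\theta\,\sens(f_u,z)$. Jensen's inequality now gives
\[\E\bigl[2^{\theta\,\sens(f_u,z)}\bigr]\le2.\]
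We condition on the event $U=u$ and apply Jensen's inequality again:
\[\theta\,\E[\sens(f_u,z)\mid U=u]\le1+\log_2(1/\Pr[U=u]).\]
Averaging over $u$, and writing $\mathrm H$ for entropy, we obtain
\[\theta\,\E[\sens(f_{U(z)},z)]\le1+\mathrm H(U)\le1+K+\mathrm H(W).\]

It remains to bound $\mathrm H(W)$. This is the usual entropy proof of the edge-isoperimetric inequality. Since $W$ is a function of $z$, the chain rule gives
\[\mathrm H(W)=N-\mathrm H(z\mid W)\le\sum_t\bigl(1-\mathrm H(z_t\mid W,(z_i)_{i\ne t})\bigr).\]
Given $W$ and the other bits, $z_t$ is determined if $W(z)\ne W(z^t)$ and is uniform otherwise. So the sum equals $N\Pr[W(z)\ne W(z^t)]$.\qed
\end{proof}

\begin{lemma}\label{lem-stable}
Let $W$ be a stable function on $b$-forests, where $b_0\ge1$. For each value $w$, let $C_w$ be a small circuit over the leaves with $O(n^{b_0-1}\log n)$ outputs. Then $p\mapsto\bigl(W(p),C_{W(p)}(x(p))\bigr)$ is stable.
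\end{lemma}

\begin{proof}
Fix a level $k\le r$. For each of the $N$ roots $t$, choose a random node $v_t$ on level $k$ of its tree and two independent random pointers for $v_t$. Choose one random pointer for every other inner node. For $z\in\{0,1\}^N$, let $p_z$ use at $v_t$ the pointer selected by $z_t$. Over all these choices and uniform $z$ and $t$, the pair $(p_z,p_{z^t})$ is distributed like $(p,p^v)$ for a random node $v$ on level $k$.

Once the nodes and pointers are chosen, each bit of $x(p_z)$ depends on at most one bit of $z$. So $z\mapsto C_w(x(p_z))$ is computed by a small circuit. Apply Lemma~\ref{lem-sens} to these circuits and to $z\mapsto W(p_z)$, and average over the choices. This bounds the probability of $C_{W(p)}(x(p))\ne C_{W(p)}(x(p^v))$ by
\[(\log n)^{O(1)}\bigl(O(n^{-1}\log n)+\Pr[W(p)\ne W(p^v)]\bigr),\]
which is negligible. The pair in the statement can differ between $p$ and $p^v$ only if this event occurs or $W(p)\ne W(p^v)$.\qed
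\end{proof}

We can now treat the first case of the dichotomy. A stable test needs the whole prefix.

\begin{lemma}\label{lem-embed}
If there is a stable $Q$-test for $b$, then $\pre b\in Q$.
\end{lemma}

\begin{proof}
We use induction on $r$, for all $Q$ simultaneously. Let $a=b_0$ and $Q'=\{\gamma\mid\forall^a\gamma\in Q\}$.

\smallskip
\emph{Step 1: removing the universal block.} We claim that $\forall^a\in Q$, so that $Q'$ is a prefix class. We also claim that there is a stable map $p\mapsto L_p$ such that $L_p$ is a list of polynomially many small $Q'$-circuits, all of them accept $x(p)$, and their conjunction implies $G_p$.

For $a=0$, take the list consisting of $G_p$. Let $a\ge1$. We walk down $G_p$ from its root. At a $\vee$-gate we enter the first child that is true at $x(p)$, and at a $\wedge$-gate we enter all children. A branch of the walk stops when it reaches a leaf or its $a$th $\forall$-gate. Let $\Gamma_p$ be the set of stopping points. Then $|\Gamma_p|=O(n^{a-1})$. All members of $\Gamma_p$ are true at $x(p)$, and their conjunction implies $G_p$.

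Suppose that $\forall^a\notin Q$. Then $\Gamma_p$ consists of literals and constants. The inputs $x(p)$ and $x(p,t)$ differ only in the tree of $t$. So $G_p$ rejects $x(p,t)$ for only $O(n^{a-1})$ of the $\Theta(n^a)$ roots $t$, contrary to the definition of a test. Hence $\forall^a\in Q$.

For a fixed circuit $G$ of depth $d$, the stopping points can be computed from the input by a small circuit with $O(n^{a-1}\log n)$ outputs. Indeed, a branch is specified by an element of $[n]^{a-1}\times\{0,1\}^d$ that lists its choices at the successive $\forall$-gates and $\wedge$-connectives, unused entries being ignored. The condition that a specified branch stops at a given node is either false or a conjunction of values and negated values of nodes of $G$. So each bit of the binary name of its stopping point is a disjunction of such conjunctions.

By Lemma~\ref{lem-stable}, $p\mapsto(G_p,\Gamma_p)$ is stable. Let $L_p$ list, from left to right, the leaves in $\Gamma_p$ and the subcircuits at the children of the gates in $\Gamma_p$. Each such subcircuit lies below $a$ many $\forall$-gates, so it is a $Q'$-circuit. As $L_p$ is determined by $(G_p,\Gamma_p)$, both claims follow. For $r=0$ this finishes the proof.

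\smallskip
\emph{Step 2: passing to one tree and negating.} Let $r\ge1$ and $b'=(b_1,\dots,b_r)$. The subtrees at the children of a root $t$ form a $b'$-forest. Split the random pair $(p,t)$ into the pointer assignment $q$ of this smaller forest and the remainder $\omega$. Thus $\omega$ consists of $t$, the pointer at $t$, and all pointers in the other trees.

Let $j$ be a random root of the smaller forest, and let $p'$ be $p$ with the pointer at $t$ redirected to $j$. Outside the tree of $t$, the inputs $x(p,t)$ and $x(p')$ agree and depend only on $\omega$. Inside this tree,
\[x(p,t)\text{ equals }x(q)\qquad\text{and}\qquad x(p')\text{ equals }x(q,j).\]
Substitute the outside values into $L_p$, and call the resulting list $L^\omega_q$. Let $G^\omega_q$ be the negation of the first member of $L^\omega_q$ that rejects $x(q)$, or the constant $1$ if there is no such member. This is a $\overline{Q'}$-circuit that accepts $x(q)$.

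Suppose that $G_p$ rejects $x(p,t)$ and that $L_p=L_{p'}$. Then some member of $L_p$ rejects $x(p,t)$, while all members accept $x(p')$. Consequently $G^\omega_q$ rejects $x(q,j)$. The first assumption holds with noticeable probability. The second fails with negligible probability, by stability on level $1$. So the mean $\bar\delta$ over $\omega$ of
\[\delta(\omega)=\Pr_{q,j}[G^\omega_q(x(q,j))=0]\]
is noticeable.

Let $\eta(\omega)$ be the sum, over the inner levels $k$ of the smaller forest, of $\Pr[L^\omega_q\ne L^\omega_{q^v}]$ for a random node $v$ on level $k$. Since $t$ is uniform, such a node is uniform on level $k+1$ of the original forest. Hence the mean of $\eta(\omega)$ is at most $n^{-\epsilon}$, for some $\epsilon>0$ and all large $n$. For large $n$ we therefore have
\[\Pr[\delta(\omega)\ge\bar\delta/2]\ge\bar\delta/2>n^{-\epsilon/2}\ge\Pr[\eta(\omega)>n^{-\epsilon/2}].\]
So we can fix $\omega$ with $\delta(\omega)\ge\bar\delta/2$ and $\eta(\omega)\le n^{-\epsilon/2}$.

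Now $q\mapsto G^\omega_q$ is a $\overline{Q'}$-test for $b'$, and $q\mapsto L^\omega_q$ is stable. For a fixed list, the position of the first rejecting member, or its absence, is computed by a small circuit with $O(\log n)$ outputs. Since $b_1\ge1$, Lemma~\ref{lem-stable} shows that the new test is stable. By induction, $\pre{b'}\in\overline{Q'}$. This says that $\pre b=\forall^a\,\overline{\pre{b'}}\in Q$.\qed
\end{proof}

In the second case of the dichotomy we extract tests for the premises of the rule.

\begin{lemma}\label{lem-unamb}
If there is an unambiguous $Q$-test for $b$, then $\pre b\in\cl(Q)$.
\end{lemma}

\begin{proof}
We use induction on $r$. If the test is stable, which is always so for $r=0$, then Lemma~\ref{lem-embed} applies. Otherwise, after passing to a subset of the values of $n$, there is a level $k\le r$ for which $\delta=\Pr[G_p\ne G_{p^v}]$ is noticeable.

Put $A_j=b_0+\dots+b_j$, and define the prefixes
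\begin{align*}
\mu_j&=\pre{A_j,b_{j+1},\dots,b_r}&&(0\le j\le r),\\
\nu_j&=\pre{A_{j-1}+b_{j+1},b_{j+2},\dots,b_r}&&(1\le j<r),
\end{align*}
and $\nu_r=\forall^{A_{r-1}}$. By Lemma~\ref{lem-block}(2), if $\mu_j$ and $\nu_j$ are in $\cl(Q)$, then so is $\mu_{j-1}$. For $j\ge2$ we have $\mu_j=\forall^{b_{j-1}}\nu_{j-1}$, so in that case $\nu_{j-1}\in\cl(Q)$ as well, by Lemma~\ref{lem-block}(1). Since $\mu_0=\pre b$, it therefore suffices to show that $\mu_k,\nu_k\in\cl(Q)$.

Note that $G_p$ depends only on $x(p)$, because the test is unambiguous. Fix the pointers on the levels $1,\dots,k-1$ so that the probability of $G_p\ne G_{p^v}$ remains at least $\delta$. This determines the set $V$ of nodes on level $k$ that have label $1$ when all roots have label $1$. It contains at least half of that level, so $|V|=\Theta(n^{A_{k-1}})$.

Write $p'=p^v$, $c=p(v)$ and $c'=p'(v)$. If $v\notin V$ or $c=c'$, then $x(p)=x(p')$ and hence $G_p=G_{p'}$. From now on we condition on $v\in V$ and $c\ne c'$. The probability of $G_p\ne G_{p'}$ is still at least $\delta$. The unfixed pointers of $p$ are still uniform and independent of $v$, and the distribution is symmetric in $p$ and $p'$.

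We define two inputs by relabelling the children of $v$ and propagating the new labels downwards, leaving the rest of $x(p)$ unchanged:
\begin{itemize}
\item for $y_0$, no child of $v$ has label $0$;
\item for $y_2$, exactly the two children $c$ and $c'$ have label $0$.
\end{itemize}
Neither input changes when $p$ and $p'$ are exchanged. If $G_p\ne G_{p'}$, each of the two inputs is rejected by at least one of these circuits. By symmetry,
\begin{equation}\label{eq-two}
\Pr[G_p(y_2)=0]\ge\delta/2\qquad\text{and}\qquad\Pr[G_p(y_0)=0]\ge\delta/2.
\end{equation}

\emph{The prefix $\mu_k$.} Fix the pointers on level $k$ so that the first inequality of (\ref{eq-two}) is preserved. Let $F$ be the forest whose roots are the children of nodes in $V$ that are not pointed to. It has $|V|(n^{b_k}-1)=\Theta(n^{A_k})$ roots, all with label $1$. Fix the remaining pointers outside $F$, again preserving the inequality. This fixes the leaves outside $F$, and we substitute their values into the circuits. Substitution preserves unambiguity.

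Let $q$ be the pointer assignment of $F$. Then $c'$ is a uniform root of $F$, independent of $q$. On the leaves of $F$, the input $x(p)$ is $x(q)$ and $y_2$ is $x(q,c')$. So we have an unambiguous $Q$-test for the profile of $\mu_k$. This profile is shorter than $b$, and by induction $\mu_k\in\cl(Q)$.

\emph{The prefix $\nu_k$.} If $k=r$, then $\mu_r=\forall^{b_r}\nu_r$ and Lemma~\ref{lem-block}(1) applies. Let $k<r$. Starting again from (\ref{eq-two}), fix the pointers on level $k$ so that the second inequality is preserved. The nodes in $Z=\{p(u)\mid u\in V\}$ have label $0$. Their children, all with label $1$, are the roots of a forest $F'$. There are $|V|n^{b_{k+1}}=\Theta(n^{A_{k-1}+b_{k+1}})$ of them. Fix all pointers outside $F'\cup Z$, preserving the inequality, and substitute the values of the leaves outside $F'$.

The pointers at $Z$ do not affect $x(p)$. So $G_p$ now depends only on the pointer assignment $q$ of $F'$. The node $c$ is uniform in $Z$, so $t=p(c)$ is a uniform root of $F'$, independent of $q$. In $y_0$ the node $c$ has label $1$, and thus $t$ has label $0$. On the leaves of $F'$, the input $x(p)$ is therefore $x(q)$ and $y_0$ is $x(q,t)$. We have an unambiguous $Q$-test for the profile of $\nu_k$, and by induction $\nu_k\in\cl(Q)$.\qed
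\end{proof}

Putting the lemmas together, we obtain the classification.

\begin{theorem}\label{thm-main}
For all prefix classes $Q_1$ and $Q_2$,
\[\#Q_1\subseteq\#Q_2\iff Q_1\subseteq\cl(Q_2).\]
More precisely, if $\pi\notin\cl(Q_2)$, then the $0/1$-valued function $\#\Phi_\pi$ is not in $\#Q_2$, even if arbitrary built-in relations and functions are allowed.
\end{theorem}

\begin{proof}
The implication from right to left is Lemma~\ref{lem-sound}. Let $\pi\notin\cl(Q_2)$. Then $\pi$ is nonempty, and $\#\Phi_\pi\notin\#Q_2$ by Lemmas~\ref{lem-start} and~\ref{lem-unamb}. Further built-in symbols do not affect (\ref{eq-sum}), so this remains true in their presence. Finally, $\#\Phi_\pi\in\#Q_1$ whenever $\pi\in Q_1$.\qed
\end{proof}

\begin{corollary}\label{cor-single}
Let $\pi$ and $\rho$ be prefixes.
\begin{enumerate}
\item $\#\pi\subseteq\#\forall^k$ if and only if $|\pi|\le k$.
\item $\#\pi=\#\rho$ if and only if $\pi=\rho$.
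\item Whether $\#\pi\subseteq\#\rho$ can be decided in polynomial time.
\end{enumerate}
\end{corollary}

\begin{proof}
A formula whose prefix is a subword of $\pi$ can be padded to have prefix $\pi$. So the proofs above show that $\#\pi\subseteq\#\rho$ if and only if $\pi\in\cl(\rho)$.

A word containing $\exists$ is the conclusion of exactly one instance of (\ref{eq-rule}). Its first premise is shorter. Its second premise has the same length and more leading universal quantifiers. By induction, $\cl(\forall^k)$ consists of all words of length at most $k$, which is the first claim.

If $\#\pi=\#\rho$, then $|\pi|=|\rho|$ by the first claim. Following second premises from $\pi$ must lead to a subword of $\rho$, and hence to $\rho$ itself. So if $\pi\ne\rho$, then $\rho$ has more leading universal quantifiers than $\pi$. By symmetry this is impossible.

For the last claim, every word reached from $\pi$ by taking premises has the form $\forall^a\gamma$ or $\forall^a\overline\gamma$, where $a\le|\pi|$ and $\gamma$ is a suffix of $\pi$. Dynamic programming over these $O(|\pi|^2)$ words decides whether $\pi\in\cl(\rho)$.\qed
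\end{proof}

\begin{example}
The premises for $\exists\forall$ are $\forall$ and $\forall\exists$, so $\#\exists\forall\subseteq\#\forall\exists$. Both $\forall\exists$ and $\exists\exists$ have the premise $\forall\forall$, which is the conclusion of no rule. This gives the relations between the two-letter prefixes stated in the introduction.
\end{example}

\section{Hierarchy Based on the Prefix within \cAC}\label{sect-sk}

Stable tests alone already give a prefix hierarchy theorem for first-order logic with arbitrary built-in relations.

\begin{lemma}\label{lem-fo}
Suppose that $\Phi_\pi$ is equivalent on finite structures to a sentence $\varphi$ in negation normal form with arbitrary built-in relations. Then $\pi$ is a subword of the quantifier sequence on some branch of the syntax tree of $\varphi$.
\end{lemma}

\begin{proof}
Let $Q$ consist of the subwords of these sequences. Expanding the quantifiers of $\varphi$ gives small $Q$-circuits for $\Phi_\pi$. By Lemmas~\ref{lem-start} and~\ref{lem-embed}, $\pi\in Q$.\qed
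\end{proof}

This determines the prefix classes within \cAC. Here rule~(\ref{eq-rule}) is no longer available.

\begin{theorem}\label{thm-sk}
$\#\pi^{\Sk}\subseteq\#\rho^{\Sk}$ if and only if $\pi\sqsubseteq\rho$.
\end{theorem}

\begin{proof}
A sentence is true exactly when its number of tuples of Skolem functions is positive. So for nonempty $\pi$ the inclusion makes $\Phi_\pi$ equivalent to a sentence with prefix $\rho$, and Lemma~\ref{lem-fo} gives $\pi\sqsubseteq\rho$.

Conversely, we show that a quantifier can be inserted anywhere without changing the count. Let $\psi$ be the matrix. To insert $\exists y$, replace $\psi$ by $\psi\wedge y=\min$. The new Skolem function is then unique. To insert $\forall z$, let $y_1,\dots,y_m$ be the existential variables to its right, and use the matrix
\[(z=\min\wedge\,\psi)\vee(z\ne\min\wedge\,y_1=\min\wedge\dots\wedge y_m=\min).\]
The Skolem functions of $y_1,\dots,y_m$ are now forced for $z\ne\min$. Their restrictions to $z=\min$, together with the other Skolem functions, are exactly the tuples counted before.\qed
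\end{proof}

In particular, consider the hierarchy by the arity of Skolem functions suggested in \cite{DHKV}. All Skolem functions of a sentence have arity at most $k$ exactly when $\forall^{k+1}\exists$ is not a subword of its prefix. By Lemma~\ref{lem-fo}, the function counting the Skolem functions of $\Phi_{\forall^{k+1}\exists}$ does not even have the same zeros as a function of level $k$. So this hierarchy is strict at every level, for a reason that is independent of growth rates.

\section{\cAC{} Compared to the Prefix Classes}\label{sect-ac}

We now turn to strings. Here the separations rest on two arithmetic properties of the counts. If the free function variables of $\varphi$ have arities $a_1,\dots,a_m$, then an assignment is a table with $T(n)=\sum_in^{a_i}$ entries from $[n]$.

\begin{lemma}\label{lem-count}
For every $Q$-formula $\varphi$ and every $k\ge0$ there is an integer $c$ such that the following holds for all structures $\calA$ of size $n$.
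\begin{enumerate}
\item If $\forall^{k+1}\notin Q$ and $\#\varphi(\calA)>0$, then $T(n)-cn^k\le\log_n\#\varphi(\calA)\le T(n)$.
\item If all words in $Q$ have length at most $k$ and $T(n)>cn^k$, then $n$ divides $\#\varphi(\calA)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim, fix a satisfying assignment and Skolem functions for each conjunct. The truth of $\varphi$ is then witnessed by $O(n^k)$ instances of the matrices. Each instance reads a bounded number of table entries, including those for nested terms. Every assignment that agrees with the given one on these entries satisfies $\varphi$. This gives the lower bound, and the upper bound is trivial.

For the second claim, evaluating $\varphi$ by brute force reads at most $cn^k$ entries, chosen adaptively. The leaves of this decision tree partition the assignments into sets of size $n^{T(n)-j}$ with $j\le cn^k$, and the truth value of $\varphi$ is constant on each set.\qed
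\end{proof}

\begin{theorem}\label{thm-ac}
Let $Q$ be a prefix class. The following holds over all vocabularies, and also on strings.
\begin{enumerate}
\item $\cAC\subseteq\#Q$ if and only if $\forall^*\subseteq Q$, and then $\#Q=\cP$.
\item $\#Q\subseteq\cAC$ if and only if $Q=\{\varepsilon\}$. Otherwise $\#Q$ is not even contained in non-uniform \cAC.
\end{enumerate}
\end{theorem}

\begin{proof}
The inclusions are those recalled in Sect.~\ref{sect-prelim}. It suffices to prove the non-inclusions on strings.

Suppose that $\forall^{k+1}\notin Q$. The formula
\[\forall x_1\cdots\forall x_{k+1}\bigl(e\ne\min\wedge\,(x_1=\min\vee\,e\le x_1)\wedge F(x_1,\dots,x_{k+1})\le e\bigr)\]
forces $e=1$ and has $f_k=2^{n^{k+1}}$ satisfying assignments $(e,F)$. It is the Skolemization of a sentence, so $f_k\in\cAC\cap\#\forall^{k+1}$. Assume that $f_k=\#\varphi$ for a $Q$-formula $\varphi$. Lemma~\ref{lem-count}(1) gives
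\[\frac{n^{k+1}}{\log_2n}=T(n)-O(n^k).\]
The right-hand side is $O(n^k)$ if the polynomial $T$ has degree at most $k$, and $\Omega(n^{k+1})$ otherwise. Both cases are impossible.

For the second part, we construct a formula $\forall x\,\psi$ with a free individual variable $e$ and free unary function variables $s,g,h$. The first conjuncts of $\psi$ are those used in \cite{DHKV} to define the successor, adapted slightly:
\[x\le e,\quad s(e)=e,\quad g(\min)=\min,\quad x\ne e\to\bigl(x<s(x)\wedge g(s(x))=x\bigr).\]
They force $e=n-1$. On $\{0,\dots,n-2\}$ they make $s$ injective with $s(x)>x$, so $s(x)=x+1$ there. Then $g$ is determined too. For $n\ge3$, the terms $\min$, $s(\min)$ and $s(s(\min))$ denote $0$, $1$ and $2$. By case distinctions over these values, and reading $S(x)$ as a bit, we add quantifier-free conjuncts expressing
\begin{gather*}
h(\min)=0,\qquad x\ne e\to h(s(x))=(h(x)+S(x))\bmod3,\\
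(h(e)+S(e))\bmod3=0.
\end{gather*}
Let $M(w)$ be $1$ if the number of ones in the string $w$ is divisible by $3$, and $0$ otherwise. For $n\ge3$, the formula $\forall x\,\psi$ has exactly $M(w)$ satisfying assignments. So $\exists x\,\neg\psi$ has $n^{3n+1}-M(w)$ of them.

Suppose that this function were in non-uniform \cAC. Reducing its arithmetic circuits modulo $2$, as in \cite{AAD}, would give small circuits with $\wedge$- and parity gates for $M$. By Smolensky's theorem \cite{Smolensky} there are no such circuits. Hence $\#\exists$ is not contained in non-uniform \cAC. Every $Q\ne\{\varepsilon\}$ contains $\exists$ or $\forall$, and $\exists\in\cl(\forall)$. So $\#\exists\subseteq\#Q$ by Lemma~\ref{lem-sound}.\qed
\end{proof}

Thus \cAC{} is contained in no class $\#\forall^k$. This conclusion persists if, as in \cite{DHKV}, the defining formula may read the input $w$ as the encoding of a structure over another vocabulary, with relations of maximal arity $m\ge1$. In that case $|w|=\Theta(n^m)$, and $\log_n2^{|w|^{k+1}}=\Theta(n^{m(k+1)}/\log n)$ is again not within $O(n^k)$ of a polynomial.

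The same lemma shows that Theorem~\ref{thm-main} holds on strings for the fragments of $\Sigma_1$ and $\Pi_1$.

\begin{theorem}\label{thm-strings}
Let $Q_1,Q_2\subseteq\exists^*\cup\forall^*$ be prefix classes. Then $\#Q_1\subseteq\#Q_2$ on strings if and only if $Q_1\subseteq\cl(Q_2)$.
\end{theorem}

\begin{proof}
One direction is Lemma~\ref{lem-sound}. Let $\pi\in Q_1\setminus\cl(Q_2)$. If $\pi=\forall^{k+1}$, then the function $f_k$ above separates the classes.

If $\pi=\exists^{k+1}$, then $Q_2$ contains neither $\exists^{k+1}$ nor, by Lemma~\ref{lem-block}(2), $\forall^{k+1}$. So its words have length at most $k$. The formula $\exists x_1\cdots\exists x_{k+1}\,F(x_1,\dots,x_{k+1})\ne\min$ has $n^{n^{k+1}}-1$ satisfying assignments, a number not divisible by $n$. By Lemma~\ref{lem-count}(2), a $Q_2$-formula with this count has $T(n)=O(n^k)$. But then it has only $n^{O(n^k)}$ assignments altogether, a contradiction.\qed
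\end{proof}

\section{Conclusion}\label{sect-concl}

We have extended the alternation hierarchy of Durand et al.\ to all quantifier prefixes and located \cAC{} with respect to each class. Skolemization by least witnesses explains every inclusion in \cFO, and inside \cAC{} the only inclusions are those given by subwords. The following questions are not settled here.

\begin{enumerate}
\item Does Theorem~\ref{thm-main} hold on strings for all prefixes? Characteristic functions of sentences are unlikely to show this with present methods. If $\mathrm P=\mathrm{PSPACE}$, then first-order model checking is in $\mathrm P$, and all these functions are computable within one fixed polynomial time bound. The separations in Theorem~\ref{thm-strings} use large values instead.

\item Our classes are closed under conjunction. The separations apply a fortiori to single prenex formulae, but Lemma~\ref{lem-sound} produces conjunctions. For which pairs $\pi\in\cl(\rho)$ does a single formula with prefix $\rho$ suffice?

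\item Equation~(\ref{eq-sum}), and with it our lower bound, also holds for formulae with free relation variables. Rule~(\ref{eq-rule}), however, uses function terms. Which rule is complete for the prefix classes in the framework of Saluja et al.?
\end{enumerate}

\end{document}
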